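\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Busy Time Minimization with Time Windows, No Preemption, and One Resource Requirement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-preemptive jobs with arrival times, deadlines, processing times and heights,
to be scheduled on identical machines so that the total busy time is minimum.
The best known approximation ratios are $5$ for arbitrary heights and $3$ for uniform heights.

For every fixed $\eps>0$, we obtain in deterministic polynomial time the ratios
$2.692$ for arbitrary heights, $2+\eps$ for uniform heights, and $2+1/k+\eps$ for heights at most $1/k$.
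We also prove that ratio $2-\eps$ is NP-hard for every fixed $k$.
Thus the approximability threshold for small heights is exactly $2$.
The algorithm rests on a relaxation in which any job may be declared tiny, at a price,
and on an absolute packing bound derived from Dilworth's theorem.
\end{abstract}

\section{Introduction}
\label{s_intro}

This paper deals with non-preemptive Busy Time Scheduling.
Machines of capacity $1$ are available in any number.
A job comes with a time window, a processing time, and a resource requirement called its \emph{height}.
It must run inside its window, on one machine and without interruption.
Jobs running together on a machine must have total height at most $1$.
A machine is busy while it runs some job, and the objective is the busy time summed over the machines.
Section \ref{s_prel} has the formal definitions.

The problem contains Bin Packing, so ratios below $3/2$ are NP-hard.
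Khandekar \emph{et al.} \cite{KSST15} gave a $5$-approximation algorithm in 2010.
For uniform heights $1/g$, Chang \emph{et al.} \cite{CKM17} gave a $3$-approximation algorithm in 2014.
To our knowledge neither ratio has been improved.
Both algorithms fix the start times as if the capacity were unlimited, and then pack the resulting intervals.

We improve the upper bounds and the lower bound (Theorems \ref{t_main} and \ref{t_hard}).
Our algorithm has ratio $2.692$ for arbitrary heights, and $2+\eps$ for uniform heights with $g$ part of the input.
If all heights are at most $1/k$, its ratio is $2+1/k+\eps$, while ratio $2-\eps$ is NP-hard.
This settles the approximability of the problem as the heights tend to zero.
Two gaps remain. For unrestricted heights the best ratio lies between $2$ and $2.692$,
and our hardness proof does not apply to uniform heights.
The running time is polynomial for fixed $\eps$, with a very large exponent.

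The plan comes from C\u{a}linescu and Liu \cite{CL26}, who treat jobs that can be preempted and can migrate.
They replace the unlimited-capacity relaxation by a \emph{Huge-Tiny} relaxation.
In it some jobs compete for machines, while the \emph{tiny} jobs only need a machine to be open.
They then restore the true heights by a packing bound with no additive constant.
The outcome is a schedule that costs at most the optimum of the relaxation plus a weighted volume.

We prove a bound of this form without preemption.
In our relaxation the algorithm chooses which jobs are tiny, and pays a large constant times their volume.
We first remove groups of jobs that can be piled up densely, and pack them at a cost close to their weighted volume.
For the remaining jobs, a dynamic program finds a relaxed schedule of cost $(1+\eps)\opt$.
Finally we make room for the tiny jobs with the following bound (Lemma \ref{l_one}):
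from any intervals of total volume $v$, one machine of capacity $c$ can take a subset
so that the intervals left over cover at most $v/c$ units of time.

\subsection{Related Work}

A job is \emph{rigid} if its processing time equals the length of its window.
For rigid jobs of uniform height the problem is NP-hard \cite{WZ03} and has $2$-approximation algorithms \cite{AB03,KR05}.
Chen \cite{Chen26} recently gave an approximation scheme for constant $g$.
For rigid jobs of arbitrary heights, Ren and Tang \cite{RT16} obtain ratio $4$.
Buchbinder \emph{et al.} \cite{BFMMN20} reach the harmonic constant $1.691\ldots$ asymptotically,
with an additive term that depends on the ratio of the processing times.
Our Lemma \ref{l_ffd} is a bound of the same kind without this dependence.
For the online setting, see \cite{LKT26} and its references.

We borrow several tools. Merging small jobs into boxes is from Buchsbaum \emph{et al.} \cite{BKKRT04},
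linear grouping is from \cite{FL81}, rounding intervals at random and then discarding some is from \cite{CCKR11},
and region growing is from \cite{LR99}. Shifted grids are folklore.
Our dynamic program remembers which jobs have started, as in \cite{CEHWW04},
and splits the timeline much like the Span Minimization algorithm of \cite{KSST15}.

\subsection{Paper Organization}

Section \ref{s_prel} contains the definitions and the hardness proof.
Section \ref{s_pack} proves the packing bounds and introduces the relaxation.
Section \ref{s_sparse} handles the relaxation on sparse instances.
Section \ref{s_alg} assembles the algorithm, and Section \ref{s_ex} shows that its analysis is tight for arbitrary heights.
The dynamic program is in Appendix \ref{s_pt}.

\section{Preliminaries and Lower Bounds}
\label{s_prel}

There are $n$ jobs. Job $j$ has a \emph{window} $W_j=[r_j,d_j)$, a \emph{length} $1\le p_j\le d_j-r_j$,
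and a rational height $s_j\in(0,1]$. The numbers $r_j,d_j,p_j$ are integers.
A \emph{position} of $j$ is a half-open subinterval of $W_j$ of length $p_j$, and a \emph{placement} gives each job a position.
The \emph{load} of a set of placed jobs at time $t$ is the total height of those running at $t$.
The \emph{span} of the set is the measure of the union of the positions.
A \emph{schedule} is a placement together with a partition of the jobs into machines of load at most $1$.
Its busy time is the sum of the spans of the machines, and $\opt$ is the minimum busy time.

We allow fractional start times. This is harmless: replacing every start time $x$ by $\lfloor x+\theta\rfloor$
keeps a schedule feasible, and for uniform $\theta\in[0,1)$ it does not increase the expected busy time.

Let $l_j=d_j-p_j$ and $e_j=r_j+p_j$. Job $j$ \emph{fits} in $[a,b)$ if it has a position there, that is, if
\begin{equation}
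\label{e_fit}
a\le l_j,\qquad b\ge e_j,\qquad b-a\ge p_j .
\end{equation}

The \emph{volume} of a set $X$ of jobs is $v(X)=\sum_{j\in X}s_jp_j$, and $v$ is the volume of all the jobs. Clearly
\begin{equation}
\label{lb_volume}
\opt\ge v \qquad\text{and}\qquad \opt\ge\max_j p_j .
\end{equation}
A placement of minimum span can be found in polynomial time \cite{KSST15}. Its span is at most $\opt$.

Job $j$ has \emph{weight} $w_j=1/\lfloor 1/s_j\rfloor$, so $s_j\le w_j\le 2s_j$. Put $\wt(X)=\sum_{j\in X}w_jp_j$.
Let $\rho$ be the largest total weight of a set of jobs with total height at most $1$.
Integrating over the machines of an optimum schedule gives, for the set $J$ of all jobs,
\begin{equation}
\label{lb_weight}
\wt(J)\le\rho\cdot\opt .
\end{equation}
For uniform heights, $\rho\le 1$. If all heights are at most $1/k$ for an integer $k$,
then $w_j\le(1+1/k)s_j$ and $\rho\le 1+1/k$.
In general $\rho\le\Pi:=\sum_{i\ge1}1/c_i=1.69103\ldots$, where $c_1=1$ and $c_{i+1}=c_i(c_i+1)$ \cite{LL85}.

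\begin{claim}
\label{c_two}
Consider finitely many intervals with heights. If each contains a time at which their load is at most $x$,
then their load is at most $2x$ at all times.
\end{claim}
\begin{proof}
Cut the line into pieces at the endpoints. An interval through $t$ contains the nearest piece of load at most $x$
on the left of $t$, or the nearest one on the right.
\end{proof}

\begin{theorem}
\label{t_hard}
For all fixed $\eps,\delta\in(0,1)$, approximating the busy time within $2-\eps$ is NP-hard,
even if all heights are at most $\delta$.
\end{theorem}
\begin{proof}
We reduce from Partition, with positive integers $a_1,\dots,a_q$ of sum $2A$. We may take $\delta$ rational.
Fix an integer $k$ and a rational $\sigma>0$ with $(2/3)^k+3\sigma<\eps$.
Let $u_i=\delta(4A)^{-i}$. Then $\sum_{i'>i}2Au_{i'}<u_i$ for all $i\ge0$.

A \emph{gadget of level $i$} divides an interval into consecutive intervals $X_1,Y_1,X_2,Y_2,X_3$.
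The three \emph{parts} $X_1,X_2,X_3$ have equal length, and $|Y_1|=|Y_2|=\sigma|X_1|$.
The gadget has four rigid jobs of height $Au_i$, on $X_1$, $X_1\cup Y_1$, $Y_2\cup X_3$ and $X_3$.
For each $a_b$ it has a flexible job of height $a_bu_i$, length $|X_2|+|Y_1|$ and window $Y_1\cup X_2\cup Y_2$.
Every position of a flexible job contains $X_2$.

Put a gadget of level $1$ on $[0,1)$. For $i<k$, put a gadget of level $i+1$ on each part of each gadget of level $i$.
Add rigid \emph{backbone} jobs on $[0,1)$, each of height at most $\delta$, with total height $1-\sum_{i=1}^k2Au_i>0$.
Scaling time by a constant makes all times integers.

Suppose a partition exists. In each gadget, start the flexible jobs of one side as early as possible and the others as late as possible.
A gadget of level $i$ then has load $2Au_i$ throughout. One machine suffices, and $\opt=1$.

Suppose no partition exists, and take any schedule. Call a time \emph{single} if exactly one machine is busy.
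This is always the machine $M$ that runs a fixed backbone job.
Assume that some gadget, of level $i$, has a single time in each of its three parts.
Then all its jobs are on $M$. So are the backbone jobs and, for each $i'<i$, jobs of level $i'$ and total height $2Au_{i'}$
that run throughout the gadget. Hence the load of the gadget's own jobs stays below $(2A+1)u_i$.

Just before the end of $Y_1$, a rigid job of height $Au_i$ runs together with all the flexible jobs not started as late as possible.
So the numbers $a_b$ of these jobs sum to at most $A$.
At the start of $Y_2$, we get the same bound for the flexible jobs not started as early as possible.
Every flexible job is in one of these two sets, so both sums equal $A$, a contradiction.

Thus every gadget has a part with no single time. Let $f_i$ be the largest fraction of single times in a gadget of level $i$,
and let $f_{k+1}=1$. Then $f_i\le\frac23f_{i+1}+\sigma$, so $f_1<\eps$. The busy time exceeds $2-\eps$.
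\end{proof}

\section{Some packing properties}
\label{s_pack}

From now on $1/\eps\ge5$ is an integer. A family of intervals is \emph{laminar} if any two members are nested or disjoint.

\begin{claim}
\label{c_grid}
For every integer $N\ge3$ there are $N^3$ laminar families of intervals, called \emph{cells},
such that every interval of length $p$ lies in a cell of length at most $(1+3/N)p$.
\end{claim}
\begin{proof}
Take integers $N\le\lambda<N(N+1)$ and $0\le\alpha<N$. The family $(\lambda,\alpha)$ consists of the intervals
$[\Lambda(k+\alpha/N),\Lambda(k+1+\alpha/N))$ with $\Lambda=\lambda(N+1)^i$ and $i,k\in\mathbb Z$.
It is laminar because $(N+1)\alpha/N\equiv\alpha/N\pmod 1$.
Over all families, consecutive values of $\Lambda$ have ratio at most $1+1/N$,
and a cell of length $\Lambda$ starts at every multiple of $\Lambda/N$.
So the least $\Lambda\ge p/(1-1/N)$ works.
\end{proof}

\begin{lemma}
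\label{l_ffd}
A set $X$ of placed jobs can be packed in polynomial time with busy time at most $\eps^{-4}\spn(X)+(1+5\eps)\wt(X)$.
\end{lemma}
\begin{proof}
Give each job a cell containing its position, by Claim \ref{c_grid} with $N=1/\eps$.
Group the jobs by the family of the cell and by the class $\min\{N,\lfloor1/s_j\rfloor\}$. There are at most $\eps^{-4}$ groups.
In each group, run First Fit in order of decreasing cell length, as if each job occupied its whole cell.

The first machine of a group costs at most $\spn(X)$.
Suppose $j$ goes to machine $i+1$. By laminarity, the earlier jobs on machine $i$ whose cells contain the cell of $j$
have total height above $1-s_j$. In a class $k<N$ there are at least $k$ such jobs, and in class $N$ their height exceeds $1-\eps$.
In both cases their weight is at least $1-\eps$.
So the span of machine $i+1$ is at most $\frac{1+3\eps}{1-\eps}\le1+5\eps$ times $\wt$ of the jobs on machine $i$.
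Now add over the machines and the groups.
\end{proof}

\begin{lemma}
\label{l_one}
Given a set $X$ of placed jobs and a rational $c>0$, one can find in polynomial time
a set $X'\subseteq X$ of load at most $c$ such that $\spn(X\setminus X')\le v(X)/c$.
\end{lemma}
\begin{proof}
The endpoints of the jobs cut the time between the first and the last endpoint into \emph{pieces}.
Let $L(x)$ be the load on piece $x$. For pieces $x,y$ of load at most $c$, write $x\prec y$ if $x$ is to the left of $y$
and the jobs that contain $x$ or $y$ have load at most $c$ at all times.

This relation is transitive. Indeed, let $x\prec y\prec z$.
At a time in $y$ or to its left, a running job that contains $z$ also contains $y$, so $x\prec y$ bounds the load.
The other side is symmetric.
Moreover, the jobs that contain a piece of a chain have load at most $c$.
This is because such a job, if it runs at time $t$, contains one of the two pieces of the chain next to $t$.

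Let $x_1,\dots,x_q$ be an antichain, listed from left to right, and let $\kappa$ be the height of the jobs containing both $x_1$ and $x_q$.
We prove by induction on $q$ that
\begin{equation}
\label{e_anti}
\sum_{i=1}^q\bigl(c-L(x_i)\bigr)\le c-\kappa .
\end{equation}
For $q=1$ this is an equality. For $q>1$ there is a time $t$ at which the jobs containing $x_1$ or $x_q$ have load above $c$.
As all $L(x_i)\le c$, the time $t$ lies strictly between $x_k$ and $x_{k+1}$ for some $k$.
Let $a$ be the height of the jobs containing $x_1$ and $t$, and $b$ that of the jobs containing $t$ and $x_q$. Then $a+b-\kappa>c$.
By induction, the first $k$ terms of (\ref{e_anti}) sum to at most $c-a$, and the others to at most $c-b$.
The total is at most $2c-a-b<c-\kappa$.

Dilworth's theorem \cite{Dil50} says that a finite partial order with no antichain larger than $D$ is a union of $D$ chains.
Let $T$ be a common denominator of $c$ and the heights. Replace each piece $x$ of load at most $c$ by $T(c-L(x))$ incomparable copies.
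By (\ref{e_anti}), $Tc$ chains cover all the copies. Hence some chain has total length at least
\[
\sum_x|x|\bigl(1-L(x)/c\bigr)=\sum_x|x|-v(X)/c ,
\]
where the sums are over all pieces. Find a chain of maximum total length by a longest path computation,
and let $X'$ consist of the jobs containing one of its pieces. The other jobs avoid the chain.
\end{proof}

We now define the relaxation. A \emph{relaxed schedule} has a list of intervals, which we still call machines.
Each job gets a machine and a position inside that machine. Some jobs are declared \emph{tiny}.
On each machine, the jobs that are not tiny must have load at most $1$. The \emph{cost} is
\[
\sum_M|M|+C\cdot v(\text{tiny jobs}),\qquad\text{where } C=\eps^{-5}+4 .
\]

\begin{lemma}
\label{l_real}
A relaxed schedule of cost $z$ can be turned in polynomial time into a schedule with busy time at most $z+v/(1-\eps)$.
\end{lemma}
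\begin{proof}
Consider a machine $M$, with tiny jobs $X$ and other jobs $F$.
Apply Lemma \ref{l_one} to $X$ with $c=\eps$, and to $F$ with $c=1-\eps$.
The set $X'\cup F'$ fits on one machine, at cost at most $|M|$.
The set $F\setminus F'$ has load at most $1$, so it fits on a second machine, at cost at most $v(F)/(1-\eps)$.
Lemma \ref{l_ffd} packs $X\setminus X'$ at cost at most $\eps^{-4}v(X)/\eps+4v(X)=C\,v(X)$.
\end{proof}

\section{An Algorithm for the Sparse Case}
\label{s_sparse}

Let $K=\eps^{-5}$. An interval $E$ is \emph{dense} if the jobs that fit in $E$ have volume at least $K|E|$.
An instance with no dense interval is \emph{sparse}.
A job has \emph{scale} $P$ if $P$ is the power of two with $P\le p_j<2P$.
Sparse instances have the following two properties.
\begin{itemize}
\item[(S1)] In any placement, the jobs lying inside a finite union $U$ of intervals have volume at most $K|U|$.
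\item[(S2)] The jobs of scale $P$ whose windows meet a given interval of length $O(P)$ have total height $O(K)$.
\end{itemize}
For (S2), note that all these jobs fit in one interval of length $O(P)$.

In this section the instance is sparse and has $O(\log(n/\eps))$ scales.
The notation $O(\cdot)$ hides absolute constants only.
Let $\eta$ be $\eps/C$ divided by a sufficiently large absolute constant.
Choose $\zeta$ such that $1/\zeta\ge100$ is an integer, $\zeta\le\eta^2/K$, and $\zeta(\log_2(1/\zeta)+3)\le\eta/2$. Set
\[
\beta=\zeta^4,\qquad\gamma=\zeta^{22},\qquad\mu=\gamma\zeta^5,\qquad h=\gamma\zeta^{16}.
\]

The idea is to merge most jobs into \emph{boxes}. A box is a job that stands for a set of original jobs.
Wherever the box is placed, its jobs can be placed inside it, with load at most its height.
There will be so few boxes around any time that dynamic programming applies.
The main work is to show that merging loses little.

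\paragraph{Large boxes.}
Each job of height at least $\gamma$ is a box by itself. The other jobs are \emph{small}.

\paragraph{Bunch boxes.}
Take a scale $P$ and two multiples $p,c$ of $\zeta P$.
Consider the unused small jobs of scale $P$ such that $p_j\in[p,p+\zeta P)$ and $[r_j,l_j]$ meets $[c,c+\zeta P)$.
If their height is at least $\gamma$, remove a subset of height in $[\gamma,2\gamma)$ and call it a \emph{bunch}.
Repeat while possible. Only intervals $[c,c+\zeta P)$ containing some $r_j$ need to be tried.

Sort a bunch by $l_j$, and cut the list greedily into \emph{runs}, each a single job or of height at most $\mu$.
There are $O(\zeta^{-5})$ runs. Do the same for $e_j$ and for $p_j$.
Each intersection $B$ of three runs, one from each order, becomes a box if its total height $s_B$ is at least $h$.
The intersections that are too low have total height $O(\zeta^{-15})h=O(\zeta\gamma)$ per bunch. Put
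\[
l_B=\min_{j\in B}l_j,\qquad e_B=\max_{j\in B}e_j,\qquad p_B=\max\{\max_{j\in B}p_j,\ e_B-l_B\}.
\]
The box has height $s_B$, length $p_B$ and window $[e_B-p_B,\,l_B+p_B)$.
By (\ref{e_fit}), it fits in an interval exactly when all its jobs do. Note that
\begin{equation}
\label{e_box}
l_B\ge c,\qquad e_B\le c+p+2\zeta P,\qquad p_B\le p+2\zeta P .
\end{equation}

\paragraph{Thin boxes.}
The small jobs in no bunch are \emph{thin}.
For a thin job of scale $P$, let $W_j^+$ be the closed interval obtained by extending $W_j$ by $P$ on both sides.
If $t\in W_j^+$, then $[r_j,l_j]$ meets $[t-3P,t+P]$.
Since no further bunch exists, the thin jobs of scale $P$ with $t\in W_j^+$ have height at most $5\gamma/\zeta^2$.
Adding over the scales, for all $t$ and $x$ we get
\begin{equation}
\label{e_thin}
v\bigl(\{j\text{ thin}: p_j\le x,\ t\in W_j^+\}\bigr)\le20\zeta^{20}x .
\end{equation}

Take a placement of the thin jobs of minimum span.
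Give each thin job a cell $C_j$ containing its position, by Claim \ref{c_grid} with $N=1/\zeta$. Then $C_j\subseteq W_j^+$.
In each of the $\zeta^{-3}$ families, run First Fit on the cells in order of decreasing length, with capacity $\beta$.
The jobs on the $k$-th machine form \emph{layer} $k$.
For $3\le k\le\zeta^{-6}$, each maximal cell $Q$ of layer $k$ becomes a rigid box of height $\beta$.
It stands for the jobs of that layer whose cells lie in $Q$.

\medskip
A \emph{box schedule} has a list of machines (intervals) such that every original job fits in at least one of them.
It also gives some of the boxes a machine and a position inside it, keeping each load at most $1$.
The original jobs outside the scheduled boxes are \emph{lost}. Declaring them tiny gives a relaxed schedule.

Fix an optimum schedule, and let $I_j$ be the position of $j$ in it.
By splitting machines and then shifting each one left, we may assume that each machine is busy on an interval
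and starts some job at its arrival time.

We first schedule the boxes that are not large \emph{fractionally}.
A box $B$ may \emph{send} parts of its height to small jobs, called \emph{hosts}.
Sending height $x$ to $j$ means that, with probability $x/s_B$, the box uses the machine of $j$ and a specified interval in which $B$ fits.
With the remaining probability the box is not scheduled.

\begin{claim}
\label{c_thin}
The thin boxes can send height to thin hosts so that the expected volume of lost thin jobs is $O(\eta)\opt$.
A box $Q$ uses only hosts with $I_j\supseteq Q$, and the boxes containing any one time send at most $s_j$ to host $j$.
\end{claim}
\begin{proof}
Layers $1$ and $2$ of all the families have volume at most $2\beta\zeta^{-3}\opt=2\zeta\opt$.
The cell of a job in layer $k$ is contained in cells of total height at least $\beta-\gamma$ from each earlier layer.
So the jobs in layers above $\zeta^{-6}$ lie where the cells have load at least $\zeta^{-6}\beta/2$.
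This set has measure at most $4\zeta^2v$. By (S1), those jobs have volume $O(\eta)v$.

Now fix a family, and consider its jobs only. Let $s_j'=s_jp_j/|C_j|$. For a box $Q$ of layer $k$, define
\[
D(Q)=\sum_{j:\,C_j\supseteq Q}s_j'\ \ge\ (k-1)(1-4\zeta)\beta,\qquad\qquad T(Q)=\sum_{j:\,I_j\supseteq Q}s_j .
\]
Call $Q$ \emph{bad} if $T(Q)<D(Q)-\beta/2$, and \emph{good} otherwise.
We show that bad boxes are rare, because the load of thin jobs hardly depends on their positions.

Let $\Delta_j=s_j'\mathbf 1_{C_j}-s_j\mathbf 1_{I_j}$ and $\Delta=\sum_j\Delta_j$.
The function $\Delta_j$ has integral zero and vanishes outside $W_j^+$.
So for an interval $E$, the integral $\int_E\Delta_j$ is zero unless $W_j^+$ contains an endpoint of $E$.
Its absolute value is always at most $s_jp_j$.
Applying (\ref{e_thin}) at the four endpoints of $C_j$ and $I_j$ gives
\begin{equation}
\label{e_l2}
\int\Delta^2\le2\sum_j\sum_{i:\,p_i\le p_j}\Bigl|\int\Delta_i\Delta_j\Bigr|
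\le2\sum_j4s_j\cdot20\zeta^{20}p_j=O(\zeta^{20})v .
\end{equation}

Let $Y(Q)$ be the set of jobs $j$ such that $W_j^+$ contains an endpoint of $Q$, and $I_j$ meets $Q$ without containing it. Then
\begin{equation}
\label{e_DT}
|Q|\bigl(D(Q)-T(Q)\bigr)\le\int_Q\Delta+\sum_{j\in Y(Q)}s_j|I_j\cap Q| .
\end{equation}
This holds job by job. If $W_j^+$ contains no endpoint of $Q$, then $j$ contributes zero to both sides.
Otherwise its contribution to the right side is $s_j'|C_j\cap Q|$, minus $s_j|Q|$ if $I_j\supseteq Q$.

Add (\ref{e_DT}) over the bad boxes of one layer.
They are disjoint, and each is at most twice as long as a job it contains in the minimum-span placement.
So their total length is at most $2\opt$.
By (\ref{e_l2}) and Cauchy--Schwarz, the integrals sum to $O(\zeta^{10})\opt$.
By (\ref{e_thin}), the jobs of $Y(Q)$ with $p_j\le\zeta^{-10}|Q|$ contribute $O(\zeta^{10})|Q|$.
A longer job contributes at most $\zeta^{10}s_jp_j$, and it belongs to $Y(Q)$ for at most two boxes of the layer.
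Therefore $\beta\sum|Q|=O(\zeta^{10})\opt$ over the bad boxes of the layer.
There are at most $\zeta^{-9}$ layers in all the families, so the jobs in bad boxes have volume $O(\zeta)\opt$.

Process the good boxes by increasing layer. A good box $Q$ of layer $k$ has $T(Q)\ge(k-2)(1-4\zeta)\beta$.
It meets exactly one box of each of the layers $3,\dots,k-1$, and these boxes contain $Q$.
If each of them has sent at most $(1-4\zeta)\beta$, the hosts with $I_j\supseteq Q$ can still receive $(1-4\zeta)\beta$.
Let $Q$ send this amount. It stays unscheduled with probability $4\zeta$.
\end{proof}

\begin{claim}
\label{c_bunch}
Each job $j$ in a bunch can be given an interval $\hat I_j\supseteq I_j$, longer by at most $3\zeta p_j$ on each side,
and the bunch boxes can send height to these jobs, so that the following hold.
\begin{enumerate}
\item Host $j$ receives at most $s_j$, and only from boxes that fit in $\hat I_j$.
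\item For every time $t$, the hosts that receive something and have $t\in\hat I_j\setminus I_j$ have total height at most $\eta$.
\item The expected volume of lost jobs from bunches is $O(\eta)v$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix a scale $P$, and let $H$ be the total height of its bunches. Put mass $s_j$ at both endpoints of $I_j$ for each job in these bunches.
Sweep from left to right, and place a \emph{mark} whenever the mass seen since the last mark exceeds $\zeta$.
There are at most $2H/\zeta$ marks, and an open interval without marks has mass at most $\zeta$.
By (S2), an interval of length $O(P)$ has $O(K/\zeta)$ marks.

To obtain $\hat I_j$, move each endpoint of $I_j$ outward to the first multiple of $\zeta P$ at distance at least $2\zeta P$,
but stop as soon as it is on a mark. Job $j$ is \emph{pinned} if an endpoint of $\hat I_j$ is a mark, and \emph{free} otherwise.
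The sets $\hat I_j\setminus I_j$ of one scale have load at most $\zeta$.
Indeed, each job with $t\in\hat I_j\setminus I_j$ has an endpoint in the unmarked open interval that contains the times just after $t$.

Each job in a box now sends its own share $s_j$ of the height of the box.

\emph{Pinned jobs.} A pinned job $j$ sends its share to itself, provided that its box fits in $\hat I_j$. We bound the height that fails.
Call $j$ an \emph{outlier} if the jobs of its bunch whose windows contain the start of $I_j$ have height below $\zeta\gamma$.
All the windows of a bunch contain the time $c+\zeta P$.
Among the outliers that start on one side of this time, the nearest start lies in the windows of all of them.
So the outliers of a bunch have height at most $2\zeta\gamma$.

Pinned jobs have $O(HK/\zeta^2)$ distinct intervals $\hat I_j$, since one endpoint is a mark and the other is a mark or a multiple of $\zeta P$ within distance $3P$.
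Fix such an interval $E$. By (S2), only $O(K/(\zeta\gamma))$ bunches have a job with $\hat I_j=E$ that is not an outlier.
If $j$ fits in $E$ and its box does not, then one of the three runs of $j$
has jobs on both sides of the corresponding inequality of (\ref{e_fit}).
Each order has at most one such run, and this run is not a single job.
So at most $3\mu$ height fails for each $E$ and each bunch. In total, the height that fails is
\[
O(\zeta H)+O\Bigl(\frac{HK}{\zeta^2}\cdot\frac K{\zeta\gamma}\cdot\mu\Bigr)=O(\zeta+K^2\zeta^2)H=O(\eta)H .
\]

\emph{Free jobs.} Consider the free jobs of a bunch for which $I_j$ starts at or after $c$.
By (\ref{e_box}), a box $B$ of the bunch fits in $\hat I_j$ for such a job whenever $l_j\le l_B$.
Lay these jobs on a line in the order used for the $l$-runs, as consecutive segments of lengths $s_j$.
Send each point to the job that owns the point at distance $\mu$ to its left.
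The receiver is in an earlier run than the sender, unless it is the sender itself and forms a run alone.
In both cases the box of the sender fits. At most $\mu$ height falls off the line.

For a free job that starts before $c$, a box $B$ fits in $\hat I_j$ whenever $e_j\ge e_B$.
Treat these jobs in the same way, in decreasing order of $e_j$.

Counting also the intersections too low to be boxes, $O(\eta)H$ height is not sent.
All lengths of the scale are in $[P,2P)$, so the expected lost volume over all scales is $O(\eta)v$. Property 1 holds.

\emph{Property 2.} \emph{Cancel} a host $j$ of scale $P$ if, at some time $t\in\hat I_j\setminus I_j$,
the sets $\hat I_i\setminus I_i$ of scales at least $P$ have load above $\eta$. Nothing is sent to canceled hosts.
Property 2 follows by looking, at each time, at a remaining host of smallest scale.

Let $j$ be canceled because of $t$. The scales from $P$ to $4P/\zeta$ contribute at most $\zeta(\log_2(1/\zeta)+3)\le\eta/2$ to the load at $t$.
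So jobs $i$ of larger scales contribute more than $\eta/2$.
For each such $i$, all of $I_j$ is within $3P\le\zeta p_i$ of $t$, and hence within $4\zeta p_i$ of an endpoint of $I_i$.
Thus $I_j$ lies in the set of times at which the $4\zeta p_i$-neighborhoods of the endpoints, taken with heights $s_i$, have load above $\eta/2$.
This set has measure at most $32\zeta v/\eta$.
By (S1), the canceled hosts have volume at most $32K\zeta v/\eta=O(\eta)v$.
Canceling $j$ raises the expected lost volume by at most $2s_jp_j$, so Property 3 holds.
\end{proof}

\begin{claim}
\label{c_round}
Extend each machine $M$ of the optimum by $3\zeta|M|$ on both sides.
These machines admit a box schedule with lost volume $O(\eta)\opt$.
\end{claim}
\begin{proof}
Every job fits in its own machine, and the extended machine contains $\hat I_j$.
The large boxes keep their machines and positions.
Every other box independently picks a machine and an interval, or nothing, according to Claims \ref{c_thin} and \ref{c_bunch}.
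For now it occupies the whole interval. These boxes have height at most $\beta$.
The expected load of any machine at any time is at most $1+\eta$.

Suppose $B$ picks machine $M$ and interval $I$.
Consider the other random boxes that pick $M$ and an interval that meets $I$ and is at least as long as $I$.
Those containing the left endpoint of $I$ have a load $N_1(t)$ that is nonincreasing on $I$.
The rest have a load $N_2(t)$ that is nondecreasing on $I$.
\emph{Reject} $B$ if $N_i(t)>\mathbb EN_i(t)+2\eta$ for some $i$ and some $t\in I$.

For $1\le k\le\lceil2/\eta\rceil$, let $t_k$ be the first time in $I$, if any, with $\mathbb EN_1(t_k)\le k\eta$.
The variance of $N_1(t_k)$ is at most $2\beta$.
By Chebyshev's inequality, with probability $1-O(\beta/\eta^3)$ we have $N_1(t_k)\le(k+1)\eta$ for all $k$.
In that case monotonicity gives $N_1\le\mathbb EN_1+2\eta$ on $I$. The same argument applies to $N_2$.
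So, given its own pick, $B$ is rejected with probability $O(\beta/\eta^3)=O(\eta)$.

Fix an outcome in which the lost volume, including the rejected boxes, is $O(\eta)\opt$.
On any machine and at any time, look at the running random box that is not rejected and has the shortest interval.
Its test shows that the load is at most $1+\eta+4\eta+\beta\le1+6\eta$.

From each machine remove an inclusion-minimal set $Z$ of random boxes so that the load becomes at most $1$.
This is possible because the large boxes alone have load at most $1$.
By minimality, each box of $Z$ contains a time at which $Z$ has load at most $6\eta+\beta$.
By Claim \ref{c_two}, $Z$ has load $O(\eta)$ everywhere. So a further volume $O(\eta)\opt$ is lost.
Finally, give each remaining box a position inside its interval.
\end{proof}

\begin{theorem}
\label{t_sparse}
For a sparse instance with $O(\log(n/\eps))$ scales, a relaxed schedule of cost at most $(1+\eps)\opt$
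can be computed in polynomial time, provided that $\max_jp_j\le(n/\eps)\min_jp_j$.
\end{theorem}
\begin{proof}
Appendix \ref{s_pt} defines \emph{regular} box schedules.
Claim \ref{c_regular} there makes the schedule of Claim \ref{c_round} regular,
with total machine length $(1+O(\eta))\opt$ and lost volume $O(\eta)\opt$.
Claim \ref{c_dp} computes a cheapest regular box schedule.
Its cost is $(1+O(C\eta))\opt\le(1+\eps)\opt$, by the choice of $\eta$.
\end{proof}

\section{The Approximation Algorithm}
\label{s_alg}

The algorithm has three steps.
\begin{enumerate}
\item Put each job of length at most $(\eps/n)\max_jp_j$ on a machine of its own.
\item While the remaining jobs have a dense interval $E$, place inside $E$ all the remaining jobs that fit there,
and pack them by Lemma \ref{l_ffd}.
\item Apply Theorem \ref{t_sparse} and then Lemma \ref{l_real} to the remaining jobs.
\end{enumerate}

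\begin{theorem}
\label{t_main}
For fixed $\eps$, the algorithm runs in deterministic polynomial time, and its busy time is at most
\[
(1+14\eps)\,\opt+\wt(J).
\]
Hence, for every fixed $\eps>0$, there are approximation algorithms with ratio $2+\eps$ for uniform heights,
$2+1/k+\eps$ for heights at most $1/k$, and $1+\Pi+\eps$ for arbitrary heights, where $1+\Pi<2.692$.
\end{theorem}
\begin{proof}
By (\ref{e_fit}), a shortest interval in which a given set of jobs fits depends only on
$l=\min l_j$, $e=\max e_j$ and $p=\max p_j$. We can take $[e-\max\{p,e-l\},\,e)$.
So each iteration of Step 2 tests at most $n^3$ intervals.
Randomness appears only in the analysis.

Step 1 costs at most $\eps\opt$, by (\ref{lb_volume}).
A set $X$ removed in Step 2 has $\spn(X)\le|E|\le\eps^5v(X)$. It is therefore packed at cost at most $(1+6\eps)\wt(X)$.
The set $J'$ left for Step 3 satisfies the hypotheses of Theorem \ref{t_sparse}, and its optimum is at most $\opt$.
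So Step 3 costs at most
\[
(1+\eps)\opt+v(J')/(1-\eps)\le(1+\eps)\opt+(1+6\eps)\wt(J') .
\]
The total is at most $(1+2\eps)\opt+(1+6\eps)\wt(J)$, and $\wt(J)\le2\opt$.
The ratios follow from (\ref{lb_weight}) after rescaling $\eps$.
\end{proof}

Together with Theorem \ref{t_hard}, this shows that unless $\mathrm P=\mathrm{NP}$,
the infimum of the ratios achievable for heights at most $1/k$ lies in $[2,\,2+1/k]$.

\section{Example for the approximation algorithm}
\label{s_ex}

The constant $1+\Pi$ cannot be lowered for this algorithm.
Fix $k$ with $c_k<1/\eps$, and an integer $q\ge2K$.
For each $i\le k$ take $q$ jobs with length $1$, window $[0,q)$, and height slightly above $1/(c_i+1)$.
Add one rigid job of very small height on $[0,q)$.
Since $\sum_{i\le k}1/(c_i+1)=1-1/c_{k+1}$, one machine suffices and $\opt=q$.

Step 1 removes nothing. The interval $[0,1)$ is dense, and every dense interval is shorter than $q$.
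So Step 2 removes exactly the unit jobs. Lemma \ref{l_ffd} keeps their $k$ heights apart, and pays at least $q\sum_{i\le k}1/c_i$.
The rigid job costs another $q$. The ratio tends to $1+\Pi$ as $\eps\to0$ and $k$ grows.

\begin{thebibliography}{99}
\bibitem{AB03} M. Alicherry and R. Bhatia. Line system design and a generalized coloring problem. \emph{ESA}, 2003.
\bibitem{BFMMN20} N. Buchbinder, Y. Fairstein, K. Mellou, I. Menache, and J. Naor. Online virtual machine allocation with predictions. arXiv:2011.06250, 2020.
\bibitem{BKKRT04} A. Buchsbaum, H. Karloff, C. Kenyon, N. Reingold, and M. Thorup. OPT versus LOAD in dynamic storage allocation. \emph{SIAM J. Comput.}, 2004.
\bibitem{CCKR11} G. C\u{a}linescu, A. Chakrabarti, H. Karloff, and Y. Rabani. An improved approximation algorithm for resource allocation. \emph{ACM Trans. Algorithms}, 2011.
\bibitem{CL26} G. C\u{a}linescu and M. Liu. Busy time minimization with preemption, migration, and one resource requirement. arXiv:2609.23197, 2026.
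\bibitem{CKM17} J. Chang, S. Khuller, and K. Mukherjee. LP rounding and combinatorial algorithms for minimizing active and busy time. \emph{J. Scheduling}, 2017. Preliminary version in SPAA 2014.
\bibitem{Chen26} C.-Y. Chen. Minimizing total busy time with bounded parallelism: a PTAS for fixed parallelism and a fast $3/2$-approximation for parallelism two. arXiv:2611.32048, 2026.
\bibitem{CEHWW04} M. Cieliebak, T. Erlebach, F. Hennecke, B. Weber, and P. Widmayer. Scheduling with release times and deadlines on a minimum number of machines. \emph{IFIP TCS}, 2004.
\bibitem{Dil50} R. P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Annals of Math.}, 1950.
\bibitem{FL81} W. Fernandez de la Vega and G. Lueker. Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica}, 1981.
\bibitem{KSST15} R. Khandekar, B. Schieber, H. Shachnai, and T. Tamir. Real-time scheduling to minimize machine busy times. \emph{J. Scheduling}, 2015. Preliminary version in FSTTCS 2010.
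\bibitem{KR05} V. Kumar and A. Rudra. Approximation algorithms for wavelength assignment. \emph{FSTTCS}, 2005.
\bibitem{LL85} C. C. Lee and D. T. Lee. A simple on-line bin-packing algorithm. \emph{J. ACM}, 1985.
\bibitem{LR99} T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 1999.
\bibitem{LKT26} M. Liu, S. Khuller, and X. Tang. Online span minimization for flexible uniform jobs. arXiv:2606.06681, 2026.
\bibitem{RT16} R. Ren and X. Tang. Clairvoyant dynamic bin packing for job scheduling with minimum server usage time. \emph{SPAA}, 2016.
\bibitem{WZ03} P. Winkler and L. Zhang. Wavelength assignment and generalized interval graph coloring. \emph{SODA}, 2003.
\end{thebibliography}

\appendix

\section{Polynomial-Time Computation of Box Schedules}
\label{s_pt}

We keep the notation of Section \ref{s_sparse} and the hypotheses of Theorem \ref{t_sparse}.
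Every box has height at least $h$ and length at least $\min_jp_j$.
Let $u=\zeta\min_jp_j$ and $m=2\lceil K/\eta\rceil+1$.

An \emph{anchor} is the arrival time of a job or of a box,
or a multiple of $u$ within distance $2\sum_jp_j$ of the arrival time of a job.
Let $\mathcal T$ be the set of all sums of an anchor and at most $q_0$ box lengths.
The constant $q_0$ depends only on $\eps$ and is fixed in the next proof.
Since $\sum_jp_j/u\le n^2/(\eps\zeta)$, the set $\mathcal T$ has polynomial size.

A box schedule is \emph{regular} if at most $m$ machines contain any one time,
and all machine endpoints and box start times belong to $\mathcal T$.

\begin{claim}
\label{c_regular}
There is a regular box schedule with total machine length $(1+O(\eta))\opt$ and lost volume $O(\eta)\opt$.
\end{claim}
\begin{proof}
Start from Claim \ref{c_round}, and round the endpoints of the machines outward to multiples of $u$.
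The total length is $(1+O(\zeta))\opt$.
The new endpoints are anchors, since each machine of the optimum contains an arrival time and has length at most $\sum_jp_j$.

Let $U$ be the set of times contained in more than $\lceil K/\eta\rceil$ machines. Then $|U|=O(\eta/K)\opt$.
Delete the machines contained in $U$, with their boxes, and add one empty machine for each component of $U$.
Every job still fits in some machine. By (S1), the extra lost volume is $O(\eta)\opt$.
By Claim \ref{c_two}, at most $m$ machines now contain any one time. So at most $m/h$ boxes run simultaneously.

It remains to move the start times into $\mathcal T$.
Join two scheduled boxes by an edge if the gap from the end of one to the start of the other is in $[0,u)$.
Boxes are longer than $2u$, so the neighbors on one side of a box run at a common time. The degrees are thus at most $2m/h$.
The \emph{area} of a box is its height times its length. It is at least the volume of the jobs in the box.

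Take a longest box, of length $\ell$.
The ball of radius $r$ around it in the graph lies in a time interval of length $(4r+1)\ell$.
So its area is between $h\ell$ and $m(4r+1)\ell$, and cannot keep growing by factors of $1+\eta$.
Hence, for some $r$ bounded in terms of $\eps$, the boxes at distance $r+1$ have at most $\eta$ times the area of the ball.
Unschedule these boxes, set the ball aside, and repeat in the remaining graph.
The total area is at most the total machine length, so we lose volume $O(\eta)\opt$.
Every component of the final graph has at most $q_0$ boxes, for a constant $q_0$.

Let $S_B$ be the current start time of box $B$. In increasing order of $S_B$, define the new start $S_B'$ as the maximum of
\begin{itemize}
\item the arrival time of $B$,
\item $u\lfloor S_B/u\rfloor$, and
\item $S_A'+p_A$ over the scheduled boxes $A$ with $S_A+p_A\le S_B$.
\end{itemize}
By induction, $S_B-u<S_B'\le S_B$. Each box stays inside its window and its machine.
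Disjoint boxes stay disjoint. So boxes that now share a time intersected pairwise before, and therefore shared a time before.
Thus the loads remain at most $1$.

If $S_B'$ is not an anchor, then $S_B'=S_A'+p_A$ for a box $A$ with $S_B-u<S_A+p_A\le S_B$.
This box is a neighbor of $B$ and starts earlier. Following such neighbors, we reach an anchor within $q_0$ steps.
So $S_B'\in\mathcal T$.
\end{proof}

\begin{claim}
\label{c_dp}
A regular box schedule of minimum cost can be computed in polynomial time.
\end{claim}
\begin{proof}
First we count the boxes whose windows contain a time $t$. At most $\zeta^{-9}$ of them are thin.
A large or bunch box with jobs of scale $P$ has length at most $3P$, so its jobs fit in $[t-3P,t+3P)$.
By sparsity there are at most $6K/h$ such boxes per scale.
For fixed $\eps$, the total is at most a constant times $\log n$.

Let $t_1<\dots<t_z$ be the elements of $\mathcal T$. A \emph{state} at index $i$ lists
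\begin{itemize}
\item the at most $m$ machines that contain $t_i$, with their endpoints;
\item the at most $m/h$ boxes running at $t_i$, with their start times and machines;
\item the boxes whose windows contain $t_i$ and that have started by time $t_i$.
\end{itemize}
Each running box must lie inside its window and its machine, and each machine must have load at most $1$.
By the count above, there are polynomially many states. Add an empty state at index $0$ and another at index $z+1$.

Join states at indices $i-1$ and $i$ by an arc if the second results from the first as follows:
drop the machines and boxes that have ended, forget the boxes whose windows have ended,
and start some machines and some not yet started boxes at time $t_i$.
The cost of the arc is the length of the new machines, minus $C$ times the volume of the jobs in the new boxes.
Paths from index $0$ to index $z+1$ correspond to regular box schedules, with the cost lowered by the constant $Cv$,
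except that we have not yet required every job to fit in a machine.

The \emph{reach} of a state at index $i$ is the largest distance from $t_i$ to the end of one of its machines, or $0$ if it has none.
The \emph{range} of job $j$ is $\{i:r_j\le t_i\le l_j\}$. It is a nonempty interval of indices, since $r_j\in\mathcal T$.
A state \emph{serves} $j$ if its index is in the range of $j$ and its reach is at least $p_j$.
Job $j$ fits in a machine of a path exactly when some state of the path serves it.
Indeed, if $j$ fits in $[a,b)$, it can start at $\max\{a,r_j\}\in\mathcal T$.

For states $\sigma,\sigma'$ at indices $i<i'$, let $f(\sigma,\sigma')$ be the least cost of a path from $\sigma$ to $\sigma'$
that serves all the jobs whose ranges lie strictly between $i$ and $i'$.
If $i'=i+1$, this is the cost of the arc, or $\infty$ if there is none. Otherwise
\[
f(\sigma,\sigma')=\min_\tau\ \bigl(f(\sigma,\tau)+f(\tau,\sigma')\bigr),
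\]
where $\tau$ runs over the states at indices $k$ with $i<k<i'$
that serve every job whose range contains $k$ and lies strictly between $i$ and $i'$.
Any two paths combined in this way serve all the required jobs.
Conversely, on an optimum path, an inner state of maximum reach is a valid choice of $\tau$.
Evaluating $f$ on the two empty states, and tracing back the minima, gives the schedule.
\end{proof}

\end{document}
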